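# The A-Cycle Problem for the Transverse Ising Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an antiferromagnetic transverse Ising ring of odd length $N$, frustration closes the gap and multiplies the ground-state correlation by $1-2r/N$. We extend both effects to the square lattice, where no exact solution is available. For a small fixed field on a large $N_1\times N_2$ torus, we prove that the factor is $1-2|r_1|/N_1$ when only $N_1$ is odd. When both sides are odd it is $1-2\max(|r_1|/N_1,|r_2|/N_2)$. We also obtain all multi-spin correlations at large separation, and show that a number of levels proportional to the side length collapses onto the ground state. The main step is to prove that the domain wall forced by the frustration becomes a straight line.

## 1. Introduction

The Ising antiferromagnet in a transverse field,

$$H=J\sum_{\langle vw\rangle}\sigma^x_v\sigma^x_w-h\sum_v\sigma^z_v,\qquad J,h>0,\tag{1}$$

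reduces to free fermions in one dimension. Lieb, Schultz and Mattis called the version with exactly periodic spins the a-cycle problem [1]. Dong, Li and Chen solved it on rings of odd length $N$ [2]. For $h<J$ they found a gapless band of $2N$ states and the correlation $(-1)^r(1-h^2/J^2)^{1/4}(1-2r/N)$.

Their Toeplitz analysis was later extended to the excited band [3] and to more general symbols [4]. Non-integrable chains and ladders have been studied numerically and by perturbation theory [5, 6]; see [7] for a review. All these systems are one-dimensional, and their defects are points.

On a torus the defect is a line, and its shape enters the correlation function. If both sides are odd, every monotone staircase around the torus minimizes the classical energy. To first order in $h$ such a staircase is a gapless chain of free fermions [8]. There is thus no uniform gap on which to base perturbation theory at fixed $h$.

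We show that for small fixed $h/J$, large $|r|$ and $|r_i|\le N_i/2$,

$$\langle\sigma^x_0\sigma^x_r\rangle=(-1)^{r_1+r_2}\,m^2\Big(1-2\max_{i:\,N_i\text{ odd}}\frac{|r_i|}{N_i}\Big)+o(1),\tag{2}$$

where $m$ is the staggered magnetization of the infinite lattice. With one odd side this is the ring law. With two odd sides it is a new law, different from the product of two ring factors.

The closest rigorous work on tilted walls that we know is by Laslier and Lubetzky [9]. It treats the classical three-dimensional model at low temperature with two nonzero slopes. Our wall lives in continuous imaginary time and has no slope in that direction. We adapt Sheffield's cluster swapping [10] and the two-cluster estimate of Aizenman, Kesten and Newman [11]. The additional work is needed because frustration destroys the monotonicity on which swapping normally relies, and because the time extent is infinite.

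Section 2 states the result. Section 3 isolates the wall. Section 4 proves that it is straight and derives the correlations and the low-lying levels. Section 5 concludes, and two proofs are placed in the appendices.

## 2. Spin trajectories and the statement of the problem

Let $\mathbb T=\mathbb Z_{N_1}\times\mathbb Z_{N_2}$ with $N_1$ odd. Put $N=\min N_i$ and assume $\max N_i\le AN$ for a fixed $A\geq1$. Write $s_v=\pm1$ for the value of $\sigma^x_v$. The staggered spin $S_v=(-1)^{v_1+v_2}s_v$ is a function on $\mathbb Z^2$, antiperiodic along each odd side.

Call a bond *broken* if its two values of $S$ differ, and let $n(s)$ count the broken bonds. Setting $J=1$ and dropping a constant gives

$$H=2n-h\sum_vX_v,$$

where $X_v=\sigma_v^z$ flips $s_v$. By Perron–Frobenius, the levels satisfy $E_0<E_1\le\cdots$ and the ground state $\psi(s)$ is positive.

Let $\theta$ be uniform on $[0,2)$. Let $\chi=0$ if $N_2$ is even, and let $\chi$ be an independent uniform sign if $N_2$ is odd. Define

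$$u_*(x)=(-1)^{\lfloor x_1+\chi x_2+\theta\rfloor},\qquad \bar v=(v_1/N_1,\,v_2/N_2).$$

**Theorem 1.** *There is $h_0(A)>0$ such that the following hold for each fixed $0<h<h_0$ as $N\to\infty$.*

*(a) For any fixed number $k$ of sites $v^1,\dots,v^k$ whose mutual distances on $\mathbb T$ diverge,*

$$\langle S_{v^1}\cdots S_{v^k}\rangle=m^k\,\mathbb E\big[u_*(\bar v^1)\cdots u_*(\bar v^k)\big]+o(1).$$

*In particular, (2) holds.*

*(b) For $1\le k<2N_1$, and for $1\le k<4N_1$ if $N_2$ is odd,*

$$E_k-E_0\le C(A)\,h\,k^2N^{-3}\ln N.$$

Throughout, $h$ is small and $N$ is large in terms of $h$. Constants $C$ depend only on $A$, while $C_h$ and $c_h>0$ may also depend on $h$. An event is *overwhelming* if its probability is at least $1-e^{-c_hN}$. For vectors, $|\cdot|$ is the $\ell^1$ norm and $\|\cdot\|$ the maximum norm. We fix

$$\eta=10^{-3}A^{-2},\quad \varepsilon=h^{\eta/100},\quad \tau=h^{-1/2},\quad \kappa=h/100,\quad \rho=\eta\kappa/10 .$$

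We use the standard path integral [12, 13]. It gives a stationary process $s(t)$ with marginal $\psi^2$. On $[-T,T]$, its density with respect to the initial spins and the flip times is

$$e^{2TE_0}\,\psi(s(-T))\,\psi(s(T))\;h^{\#\text{flips}}\exp\Big(-2\int_{-T}^Tn(s(t))\,dt\Big).\tag{3}$$

The magnetization $m$ is the decreasing limit of $\mathbb E S_0(0)$ in growing space-time boxes with boundary condition $S=+$. It is positive for small $h$.

All matrix elements of $e^{-H}$ lie between $e^{-C_hN^2}$ and $e^{C_hN^2}$. Since $\psi$ is an eigenvector,

$$\max\psi/\min\psi\le e^{C_hN^2}.\tag{4}$$

Suppose that functions $F_t(s)$ satisfy $F_t\le H-E_0$ as operators, and that $\lambda_v(t)\ge0$. Then

$$\mathbb E\exp\Big(\int F_t(s(t))\,dt+\sum_{\text{flips }(v,t)}\lambda_v(t)\Big)\le\exp\Big(h\sum_v\int(e^{\lambda_v(t)}-1)\,dt\Big).\tag{5}$$

Indeed, for step functions the left side is the expectation in $\psi$ of a product of operators

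$$\exp\Big[-\Delta t\Big(H-E_0-F-h\sum_v(e^{\lambda_v}-1)X_v\Big)\Big].$$

Bounding their norms gives (5). The one other case we use follows by monotone convergence.

## 3. Domain wall of the frustrated torus

### 3.1 Contour estimates

Identify bonds with dual edges. A *cut* is the set of bonds leaving some set of sites. Equivalently, it contains an even number of bonds of each plaquette, row and column.

A set $\gamma$ of bonds is *reducible* if $\gamma\triangle\gamma'$ is a cut for some $\gamma'$ with $|\gamma'|\le(1-\eta)|\gamma|$. Disjoint unions of reducible sets are reducible.

Flipping all spins on one side of a cut $\Gamma$ turns $H$ into $H+2(|\Gamma|-2n_\Gamma)$, where $n_\Gamma$ counts the broken bonds in $\Gamma$. This operator is still at least $E_0$. Taking $\Gamma=\gamma\triangle\gamma'$ gives, for reducible $\gamma$,

$$H-E_0\ge2\eta|\gamma|-4\,\#\{\text{unbroken bonds of }\gamma\}.\tag{6}$$

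Call the times $j\tau$, $j\in\mathbb Z$, *grid times*. A *cell* $(v,j)$ is *active* if spin $v$ flips during $[j\tau,(j+1)\tau]$.

**Lemma 1.** *Fix $a$ cells and reducible sets $\gamma_j$ of total size $g$. The probability that these cells are active and each $\gamma_j$ is entirely broken at time $j\tau$ is at most $\varepsilon^{a+g}$.*

*Proof.* By (5) with $e^\lambda=h^{-1/2}$, any $q$ given cells contain at least $p$ flips with probability at most $e^qh^{p/2}$. This settles the case $a\ge g$.

If $g>a$, consider the at most $2g$ cells at the ends of the given bonds. They contain $\eta g/16$ or more flips with probability at most $e^{2g}h^{\eta g/32}$. With fewer flips, at most $\eta g/4$ of the bonds ever become unbroken during their time intervals. The right sides of (6) then have total time integral at least $\tau\eta g$. By (5) this has probability at most $e^{-\tau\eta g}$. The two bounds sum to at most $h^{\eta g/50}\le\varepsilon^{a+g}$. Q.E.D.

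The broken bonds have even degree at every dual vertex. At each grid time, choose uniformly at random a decomposition of them into edge-disjoint simple cycles. Call the contractible cycles *bubbles*; they are reducible. Let $W$ be the union of the other cycles.

Flipping the interior of every bubble gives a configuration $\hat S$ whose broken set is $W$. A cell is *bad* if it is active or lies inside a bubble, and *good* otherwise. Paths of cells use steps of maximum norm one in $\mathbb Z^3$.

**Lemma 2.**

*(a) For $k\ge\sqrt N$, the probability that some union of at most two broken trails is reducible and has size at least $k$ is at most $e^{-k}$.*

*(b) Let $Y$ count the sites of a square $Q$ of side $\ell\le N$ that lie inside bubbles longer than $k_0$. Then*
$$\mathbb P(Y\ge a\ell^2)\le\exp\big[-\ell\,(a-(C\varepsilon)^{k_0+1})\big].$$

*(c) For $k\le N/4$, the probability that a given cell starts a path reaching distance $k$ with at most $k/2$ good cells is at most $e^{-k}$.*

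*Proof.* (a) There are at most $CN^4M4^M$ candidates of size $M$. Apply Lemma 1.

(b) For a possible bubble $\Gamma$ put $y_\Gamma=|Q\cap\operatorname{int}\Gamma|/\ell$, so that $y_\Gamma\le|\Gamma|$. Expand the product of $1+(e^{y_\Gamma}-1)$ over the bubbles present. Lemma 1 gives

$$\mathbb Ee^{Y/\ell}\le\prod_{|\Gamma|>k_0}\big(1+\varepsilon^{|\Gamma|}(e^{y_\Gamma}-1)\big)\le\exp\Big(\ell\sum_{M>k_0}M^2(4e\varepsilon)^M\Big).$$

(c) Stop the path when it reaches distance $k$. Cover it by objects on the torus: good cells and active cells, of size one, and bubbles, of size equal to their length. Erase loops to obtain a chain of distinct neighbouring objects of total size $M\ge k$. There are at most $C^M$ such chains. The active cells and bubbles have total size at least $M/2$. The probability is therefore at most $\sum_{M\ge k}C^M\varepsilon^{M/2}$. Q.E.D.

Each row contains an odd number of bonds of $W$, and each column a number with the parity of $N_2$. The least length compatible with this is $L=N_2$ for even $N_2$, and $L=N_1+N_2$ for odd $N_2$.

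If $|W|\ge L/(1-\eta)$, then $W$ is reducible. Every cycle of $W$ has length at least $N$, so there are at most $C^M$ possible sets $W$ of size $M$. By Lemma 1, the following event is overwhelming:

$$|W|\le L+3A\eta N.\tag{7}$$

We call a configuration *regular* if (7) holds, $W$ is one simple cycle, and its distinct lifts to the plane are more than $\rho N$ apart in the $\ell^1$ distance.

### 3.2 One odd side

If $N_2$ is even, (7) forces a single cycle of winding $(0,1)$ with at most $3A\eta N$ horizontal steps. Regularity is therefore overwhelming.

### 3.3 Two odd sides

Now (7) allows either one cycle of winding $(1,\pm1)$, or a horizontal and a vertical cycle, which must meet.

Call $W$ *pinched* if it satisfies (7) and is a closed trail $\gamma_1\gamma_2$ whose two parts have displacements $N_1e_1+z$ and $\pm N_2e_2-z$, with $|z|\le\rho N$. The two-cycle case is pinched.

A single cycle that is not regular is also pinched. In that case two neighbouring lifts come close, so one lift contains points $p$ and $p+N_1e_1+z$. If the second point were not within the period following $p$, we would have $|W|\ge L+2N-2\rho N$, contrary to (7).

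Regularity is thus overwhelming by the next theorem, which is proved in Appendix A.

**Theorem 2.** *The probability that $W$ is pinched is at most $e^{-c_hN}$.*

### 3.4 The wall in imaginary time

In a regular configuration, the lifts of $W$ divide $\mathbb Z^2$ into connected *strips* on which $\hat S$ alternates. Number them from left to right. Translation by a period of the torus shifts the numbers by an integer that depends only on that period and on the winding of $W$.

Put $\ell_0=\rho N/10$ and $T=\tau\lfloor e^{c_1N}\rfloor$. Let $\mathcal G$ be the event that all grid times in $[-T,T]$ are regular and that no path as in Lemma 2(c), with $k=\ell_0$ or $3\ell_0$, starts in this time range. Choose $c_1=c_1(A,h)>0$ so small that $\mathbb P(\mathcal G)\to1$.

A *space-time path* moves along time lines and across bonds of $\mathbb Z^2\times[-T,T]$.

**Lemma 3.** *On $\mathcal G$, suppose a space-time path with $S=+$ joins two sites at the same grid time, both having $\hat S=+$. Then the two sites lie in the same strip. The same holds for the minus sign.*

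*Proof.* A site whose $\hat S$ changes between times $j$ and $j+1$ has a bad cell at one of these times. Hence each plus strip at either time overlaps exactly one plus strip at the other. Otherwise it would contain a path of changed sites of extent at least $\ell_0$.

The plus strips thus join into sheets, each containing one strip per grid time. From any cell of a sheet we can reach the same sheet at a neighbouring time using at most one new good cell: follow changed sites until the overlap is reached.

Mark the two end cells of the given path and all its good cells. They all lie in sheets. Two consecutive marked cells are joined through bad cells, so their distance is less than $\ell_0$. Continue from the second, as above, to the time of the first. The combined path has at most $\ell_0+3$ good cells, so its ends are less than $3\ell_0$ apart in the maximum norm.

Distinct plus strips are farther apart than this. Consecutive marked cells therefore lie in the same sheet. Q.E.D.

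## 4. Ground state and low-lying levels

### 4.1 Exchange of clusters between two copies

Take independent trajectories $s,s'$ on $[-T,T]$, and let $D$ be the set where they disagree. It is a finite union of time intervals, and both spins are constant on each.

Call a bond *eligible* at a given time if it is unbroken and both its ends are in $D$. Place *bridges* on eligible bonds by a Poisson process of rate $4$. The bridges join the intervals of $D$ into *clusters*. A cluster is *long* if it reaches time $T$ or $-T$. This is the Edwards–Sokal construction for the difference of two copies, as in [10].

Exchanging $s$ and $s'$ on one cluster preserves the joint density, apart from the factors $\psi$ in (3). To see this, note that the combined set of flips is unchanged, and consider the three kinds of bonds:

- A bond with no end in $D$ is unaffected.
- A bond with one end in $D$ is broken in exactly one copy.
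- A bond with both ends in $D$ has weight $e^{-4\,dt}$. This comes from (3) when it is broken and from the Poisson law when it is not.

Now perform the exchange independently with probability $1/2$ on each cluster that is not long. The resulting pair $(\tilde s,\tilde s')$ has the same law as $(s,s')$, and

$$\tilde S+\tilde S'=S+S'.\tag{8}$$

Let $R_{vw}(t)$ be the event that $(v,t)$ and $(w,t)$ lie in two different long clusters. The following theorem is proved in Appendix B.

**Theorem 3.** *There are $\delta=\delta(A,h)>0$ and grid times $t_N\in(-T,T)$ such that*
$$\max_{|v-w|\le\delta N}\mathbb P(R_{vw}(t_N))\to0.$$

### 4.2 Straightness of the wall

**Proposition 4.** *After the rescaling $v\mapsto\bar v$, the field $\hat S$ converges in law to $u_*$ in $L^1_{\rm loc}$, and the wall converges to the discontinuity set of $u_*$.*

*Proof.* **Subsequential limits.** By (7), the rescaled walls have uniformly Lipschitz parametrizations. Along a subsequence they converge in law to a closed curve $\gamma$.

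This curve is simple. Indeed, different lifts remain separated. If two points of one lift approach each other, (7) places them within one period. Lemma 2(a) then shows that the arc between them shrinks, since otherwise it would be reducible.

Along a further subsequence, $\hat S$ converges to a function $u=\pm1$ that alternates between the lifts of $\gamma$. The convergence is locally uniform off the curve. The law of $u$ is invariant under translations, under $u\mapsto-u$, and under reflection of $x_2$. It therefore suffices to show that $\gamma$ is almost surely straight.

Observe $s,s',\tilde s,\tilde s'$ at time $t_N$ and pass to a joint limit $(u,u',\tilde u,\tilde u')$. Each of the two pairs consists of independent copies of $u$.

By Lemma 2(b) with $k_0=0$, with probability tending to one, $S=\hat S$ on at least $99\%$ of any fixed macroscopic square. Hence (8) gives

$$u+u'=\tilde u+\tilde u'\quad\text{almost everywhere}.\tag{9}$$

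**Intersections are transversal.** For fixed curves, apply the area formula to the Lipschitz map $(a,b)\mapsto\gamma(a)-\gamma'(b)$. It shows that, for almost every relative translation, both curves are differentiable with independent tangents at every intersection. By translation invariance this holds almost surely for both pairs.

At an intersection $p$, the blow-ups of $u,u'$ are therefore $\operatorname{sgn}(\nu\cdot x)$ and $\operatorname{sgn}(\nu'\cdot x)$, with linearly independent unit vectors $\nu,\nu'$.

The sum $u+u'$ determines $\gamma\cup\gamma'$, since intersections are isolated. It takes both values $\pm2$ arbitrarily near $p$. By (9), both tilde curves pass through $p$, and their blow-ups are the same two functions, possibly interchanged.

Take short segments from $p$ into the two sectors where $u\ne u'$. They avoid $\gamma\cup\gamma'$ except at $p$, so all four functions are constant along each. Consequently

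$$\tilde u-\tilde u'\ \text{ has opposite nonzero values on the two segments.}\tag{10}$$

**A curved wall produces crossings.** Suppose $\gamma$ is not straight with positive probability. Then with positive probability $\gamma$ and $\gamma'$ have the same winding and $\gamma'$ is not straight.

Let $\lambda$ be a nonzero linear function that vanishes on the winding direction. Translate a lift of $\gamma'$ so that its maximum point for $\lambda$ lies on the upper side of a lift of $\gamma$, very near the minimum point of that lift. The minimum point of $\gamma'$ then lies on the lower side. This holds for an open set of translations, so the curves intersect with positive probability.

At an intersection, select the two opposite sectors between which one strip number rises and the other falls. By the sign symmetries we may require $(u,u')=(+,-)$ on the first and $(-,+)$ on the second.

By countability there are fixed rational squares $Q_1,Q_2$, with $\ell^1$ diameter of $Q_1\cup Q_2$ less than $\delta/A$, and an event $\mathcal F$ of positive probability determined by $(u,u')$, on which:

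1. The curves have the same winding and avoid both closed squares.
2. We have $(u,u')=(+,-)$ on $Q_1$ and $(-,+)$ on $Q_2$.
3. From $Q_1$ to $Q_2$, one strip number rises by one and the other falls by one.
4. By (10), almost surely $\tilde u-\tilde u'$ has opposite nonzero values on $Q_1$ and $Q_2$.

**Crossings are impossible.** Realize the convergence almost surely by Skorokhod's theorem. Choose sites $v,w$ uniformly with $\bar v\in Q_1$ and $\bar w\in Q_2$. On $\mathcal F$, up to an event of vanishing probability, both $s$ and $s'$ satisfy $\mathcal G$. Also, for at least $90\%$ of the pairs $(v,w)$, all four configurations agree with their limiting values at both sites.

The two sites of such a pair lie in different clusters. Otherwise a lifted path with $(S,S')=(+,-)$ would join $v$ to $w+z$ for some period $z$. By Lemma 3, these two points would lie in the same strip for both copies. But $z$ shifts both strip numbers equally, which contradicts property 3.

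Let $G_{vw}$ be the event that the two sites lie in different clusters and that $\tilde S-\tilde S'$ has opposite signs at them. Given the trajectories and bridges, $G_{vw}$ has probability at most $1/2$ unless both clusters are long. Thus, for any continuous function $0\le f\le1$ of the rescaled pair $(\hat S,\hat S')$,

$$\mathbb E[f\,1_{G_{vw}}]\le\tfrac12\mathbb Ef+\mathbb P(R_{vw}(t_N)).$$

Average over $v,w$ and use Theorem 3. In the limit, $\frac9{10}\mathbb E[f1_{\mathcal F}]\le\frac12\mathbb Ef$. Approximating $1_{\mathcal F}$ by $f$ gives $\mathbb P(\mathcal F)=0$, a contradiction. Q.E.D.

### 4.3 Correlation function of the ground state

It remains to restore the bubbles. Let

$$B_R(v)=(v+[-R,R]^2)\times[-R\tau,R\tau],$$

and let $m_R\downarrow m$ be the magnetization at its centre with plus boundary condition. Let $I_v^\pm$ be the indicator that no path of sign $\mp$ joins the boundary of $B_{2R}(v)$ to $B_R(v)$.

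Condition on the exterior of $B_{2R}(v)$ and on the minus set connected to its boundary. If $I_v^+=1$, the remaining region contains $B_{R-1}(v)$ and has plus boundary condition. By the Markov property and FKG monotonicity [13], the conditional mean of $S_v(0)$ lies in $[m,m_{R-1}]$. The same argument applies to $I_v^-$, so

$$\Big|\mathbb E\big[S_v(I_v^++I_v^-)-m(I_v^+-I_v^-)\,\big|\,\text{exterior}\big]\Big|\le2(m_{R-1}-m).\tag{11}$$

Use (7), translation invariance and Lemma 2(c). Outside an event of probability $CR^3(N^{-1}+e^{-R/2})$, the wall avoids the box at all its grid times, and no bad path of extent $R/2$ starts there.

Then $\hat S$ is constant on the box, say $+$. A minus path in the box uses only bad cells, so $I_v^+=1$. Also $I_v^-=0$, since otherwise a circuit of minus spins, with diagonal steps allowed, would surround the inner square at time zero. For either sign of $\hat S$ we obtain

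$$I_v^++I_v^-=1,\qquad I_v^+-I_v^-=\hat S_v .$$

Apply (11) successively in the disjoint boxes around $v^1,\dots,v^k$. Letting $N\to\infty$ and then $R\to\infty$ gives

$$\mathbb E\prod_iS_{v^i}=m^k\,\mathbb E\prod_i\hat S_{v^i}+o(1).$$

Along subsequences the points $\bar v^i$ converge modulo $2\mathbb Z^2$, and their limits almost surely avoid the limiting wall. Proposition 4 now proves the formula in Theorem 1(a).

For two points with $|\alpha_i|\le1/2$, the average of $u_*(0)u_*(\alpha)$ over $\theta$ is $1-2|\alpha_1+\chi\alpha_2|$. For $\chi=0$ this is the ring law. Averaging over $\chi=\pm1$ gives

$$1-|\alpha_1+\alpha_2|-|\alpha_1-\alpha_2|=1-2\max(|\alpha_1|,|\alpha_2|),$$

which proves (2).

### 4.4 Gapless spectrum

We construct low-lying states by giving the wall a momentum, in the spirit of the twist argument of [1]. Let $\ell=\lceil1000\ln N\rceil$. Let $\phi_v$ be twice the average of $S$ over $v+[0,\ell)^2$, truncated to $[-1,1]$. For each allowed $\chi$ and each integer $-N_1<q\le N_1$, put

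$$Z_\chi=\frac1{|\mathbb T|}\sum_{v\in\mathbb T}\phi_v\,e^{i\pi(\bar v_1+\chi\bar v_2)},\qquad f_{\chi,q}=\big(|Z_\chi|-|Z_{-\chi}|\big)_+\Big(\frac{Z_\chi}{|Z_\chi|}\Big)^q .$$

The term $|Z_{-\chi}|$ is omitted when $\chi=0$.

The vectors $f_{\chi,q}\psi$ are orthogonal. Different $\chi$ give disjoint supports, and different $q$ give different eigenvalues of the symmetry $S_v\mapsto S_{v+e_1}$.

By Lemma 2(b) and Proposition 4, $|Z_\chi|$ tends to $2/\pi$ when the wall has orientation $\chi$, and to $0$ otherwise. Hence $\|f_{\chi,q}\psi\|^2\ge1/10$.

A flip at $v$ changes $Z_\chi$ by at most $4/|\mathbb T|$. It has no effect unless some averaging square containing $v$ meets the wall or has more than $1\%$ of its sites in bubbles. By (7) and Lemma 2(b), the expected number of such $v$ is at most $CN\ell$.

The function $f=f_{\chi,q}$ is $C(1+|q|)$-Lipschitz in the variables $Z$. Writing $s^v$ for $s$ flipped at $v$, we obtain

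$$\langle f\psi,(H-E_0)f\psi\rangle=\frac h2\sum_{s,v}\psi(s)\psi(s^v)\,|f(s)-f(s^v)|^2\le\frac{Ch(1+q^2)\ln N}{N^3}.$$

The Hamiltonian does not mix different $q$, and there are at most two vectors for each $q$. The min–max principle gives Theorem 1(b).

## 5. Conclusion and discussion

The non-local correlation and the gaplessness found in [2] persist in a non-integrable two-dimensional model. At small fixed field, one odd side produces a straight wall parallel to an axis. Two odd sides produce a straight wall along either diagonal with equal probability. The field enters the limiting correlations only through $m$.

The spectrum differs from that of the ring. There the lowest $2N$ states fill a band of width $4h$. Here the lowest $2N_1$ states, or $4N_1$ for two odd sides, lie within $O(N^{-1}\ln N)$ of the ground energy.

Several questions remain open. The threshold $h_0$ is small and has not been optimized, so we do not cover the whole ordered phase. The compactness argument gives no rate of convergence in (2). We have also not proved a matching lower bound on the gap.

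## Appendix A. Proof of Theorem 2

The proof shows that a staircase gains energy at first order in $h$, while a cross does not.

**Step 1: a pinched wall avoids four cones.** Put the origin at the starting point $p$ of $\gamma_1$, and use coordinates $|v_i|\le N_i/2$. The set of sites

$$K=\Big\{v:\ \|v\|\ge\kappa N,\ \ \min_i|v_i|\ge\frac{\|v\|}{10A}\Big\}$$

is connected on the torus, since its four parts meet at $(N_1/2,N_2/2)$. Exclude the event in Lemma 2(a) with $k=\rho N$. We claim that $W$ stays away from $K$.

Follow $\gamma_1$ and $\gamma_2$ for $d\le N/4$ steps from each of their ends. These four arms are edge-disjoint and, modulo periods, start at $0$ or $z$. If $d<\rho N/\eta$, they stay within distance $\kappa N/5$ of the origin. Otherwise no pair of arms is reducible, so their endpoints satisfy

$$|p_i|\le(1+\eta)d,\qquad|p_i-p_j|\ge(2-3\eta)d\quad(i\ne j).$$

In the coordinates $v_1\pm v_2$, the $\ell^1$ norm becomes the maximum norm. Each pair of endpoints therefore has, in one of these coordinates, opposite signs and absolute values at least $(1-4\eta)d$.

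Suppose one endpoint had a coordinate smaller than this in absolute value. The other three would share a sign in the other coordinate. They would then need pairwise opposite signs in the first, which is impossible. So both rotated coordinates of every endpoint are large, which means $\min_i|v_i|\le3\eta\|v\|$ there.

For the remaining points, (7) shows that $\gamma_1$ has at most $4A\eta N$ steps not directed to the right. A point more than $N/4$ steps from both ends is thus within $N/(250A)$ of the horizontal axis and at least $N/5$ from the vertical one. The same argument applies to $\gamma_2$. This proves the claim.

Let $\pm S^p$ be the two configurations whose broken bonds are the two axes through $p$. Since $K$ is connected, $\hat S=S^p$ on $K$ for one choice of sign.

**Step 2: an upper bound on $E_0$.** Let $H_F$ be the ferromagnet on $\mathbb T$, with $n$ counting unequal neighbours, and let $E_F\le0$ be its ground energy. In either model, let $n_v$ count the broken bonds at $v$. A flip replaces $n_v$ by $4-n_v$, so a $2\times2$ determinant gives

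$$hX_v\le n_v/4+h^2.\tag{A1}$$

Summing (A1) and using $E_F\le0$ gives $\langle X_v\rangle_F\le4h/3$.

Take a closed monotone dual path of length $L$ that begins with $N$ pairs of steps (up, right). Each pair passes around one site, and these $N$ sites are non-adjacent. After a change of spin signs, $H$ is $H_F$ with the couplings on this path reversed.

In the ferromagnetic ground state, replace those $N$ spins by eigenstates with $X_v=1$. Their $4N$ bonds then have mean energy $1$ each. At most $L-2N$ other bonds are reversed, and each adds at most $2$. Hence

$$E_0\le E_F+2L-hN+2h^2N.\tag{A2}$$

**Step 3: the cost of a kink in a ladder.** Consider a ferromagnetic two-leg ladder with spins $t_{i,1},t_{i,2}$, attached at each end to a frozen rung of two equal spins. Let $\Delta$ be the ground energy with opposite frozen rungs minus that with equal ones. We claim that, for long ladders,

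$$\Delta\ge4-Ch^2.\tag{A3}$$

Use the variables $a_i=t_{i,1}t_{i+1,1}$ and $b_i=t_{i,1}t_{i,2}$. The two Hamiltonians become the sectors $\prod a_i=\pm1$ of one finite-range chain, with

$$n=\sum_i\big(1_{a_i=-1}+1_{a_ib_ib_{i+1}=-1}+1_{b_i=-1}\big).$$

This sum of commuting projectors has a unique product ground state and gap $2$.

Each site has three bonds, so every flip changes $n$. Define antisymmetric local operators by

$$\langle t^v|G_v|t\rangle=\frac h{2n(t)-2n(t^v)},$$

with all other matrix elements zero. Then $[G_v,2n]=hX_v$. Operators on the same sublattice commute. Conjugating by $\prod_{\rm even}e^{G_v}\prod_{\rm odd}e^{G_v}$ therefore gives $2n$ plus finite-range terms of norm at most $Ch^2$.

We now use Theorem 1 of [14], in the following special case. Suppose a sum of commuting local projectors on a chain has gap $g$ and a unique zero-energy state, which is fixed on every interval by the nearby projectors. A finite-range perturbation of sufficiently small local norm $\lambda$ then leaves a gap of at least $g(1-C\lambda)-o(1)$ as the length grows.

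Our chain thus has gap at least $4-Ch^2$. Its ground state lies in the sector with equal ends, by the inequality in Step 4. This proves (A3).

**Step 4: a lower bound near a cross.** Group the columns with $\kappa N\le|v_1|<N_1/2$ into adjacent pairs. For a pair at distance $a$ from the origin, take the vertical ladder $|v_2|\le b$, with $b$ a uniformly chosen half-integer in $[a/(4A),a/(2A)]$. Do the same with rows.

This gives at least $L/2-2\kappa N-5$ disjoint ladders. Each crosses one axis and has its corners in $K$. Add to $H$ the penalty $2\cdot1_{S_v\ne S_v^p}$ at every corner. In the variables $t_v=S_vS_v^p$, we obtain a ferromagnet with unit fields at the corners and reversed couplings on the axes.

The Griffiths–Ginibre inequality [15] states that, in nonnegative fields,

$$|\langle t_vt_w\rangle_{(J_e)}|\le\langle t_vt_w\rangle_{(|J_e|)}.$$

It holds for the quantum model by the Trotter formula. Differentiating in $|J_e|$ shows that the ground energy for signed couplings, minus that for their absolute values, is nondecreasing in each $|J_e|$. In particular this difference is nonnegative.

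Deleting all bonds outside the ladders bounds the difference below by the sum of the ladder costs. The penalized ferromagnet has energy at least $E_F$. Average over the heights $b$ and use (A2) and (A3). Since $8\kappa=0.08h$,

$$H-E_0\ge\tfrac34hN-V,\qquad V=\sum_{v\in K}w_v\,1_{S_v\ne S^p_v},\qquad0\le w_v\le C/\|v\|.\tag{A4}$$

**Step 5: from energy to probability.** Fix $a,b>0$. Suppose $F\le H-E_0$ and one flip changes $F$ by at most $b/N$. Then $\mathbb P(F\ge aN)$ is exponentially small in $N$.

Indeed, by (5), a sufficiently short fixed time interval $[0,t]$ contains $aN^2/(2b)$ or more flips with probability at most $e^{-aN^2/(4b)}$. With fewer flips, an initial value $F\ge aN$ stays above $aN/2$. By (5) this has probability at most $e^{-taN/2}$.

Apply this to (A4) and take a union bound. It is overwhelming that

$$V>hN/2\quad\text{for every origin }p\text{ and both signs of }S^p.\tag{A5}$$

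**Step 6: bubbles are too rare to account for (A5).** Let $Q$ be a square of side $\ell=\lfloor\kappa N/2\rfloor$, and let $n_Q$ count the broken bonds touching it. By (A1), the terms of $H$ involving $Q$ sum to at least $n_Q-h^2\ell^2$.

The remaining terms are at least $E_0-8\ell$. To see this, complete their ground state by a Néel state in $Q$. Thus

$$H-E_0\ge n_Q-h^2\ell^2-8\ell .$$

Since $H-E_0\ge0$, we may divide the right side by $N$ and apply Step 5. It is overwhelming that $n_Q\le3h^2\ell^2$ for all such $Q$.

Take $k_0=\lceil300/\eta\rceil$. Bubbles of length at most $k_0$ cover at most $k_0(n_Q+Ck_0\ell)$ sites of $Q$. By Lemma 2(b), it is overwhelming that longer bubbles cover at most $2h^2\ell^2$ sites. Therefore $S\ne\hat S$ on at most $Ch^2\ell^2$ sites of every $Q$.

On a square meeting $K$, the norm $\|v\|$ varies by at most a factor of three. If $W$ is pinched, Step 1 now gives

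$$V\le Ch^2\sum_v\|v\|^{-1}\le C'h^2N.$$

For small $h$ this contradicts (A5). Q.E.D.

## Appendix B. Proof of Theorem 3

Say that a bond is in *contact* when its ends lie in different long clusters. Let $\mathcal C$ be the total contact time, summed over all bonds. It is at most $\Lambda=4|\mathbb T|T$.

**Step 1: contacts are rare.** We adapt the argument of [11]. Condition on $s,s'$. For $U\subset\mathbb T\times\{\pm T\}$, consider the union of the clusters meeting $U$. Let $l(U)$ be the total eligible bond time touching this union, and let $b(U)$ be the number of bridges there. Put $M(U)=b(U)-4l(U)$.

Explore these clusters one pair of adjacent intervals at a time. The exponential martingale of the Poisson law gives

$$\mathbb E\exp\big[\lambda b(U)-4(e^\lambda-1)l(U)\big]=1.$$

Hence $\mathbb Ee^{\lambda M(U)}\le e^{4\lambda^2\Lambda}$ for $|\lambda|\le1$, and

$$\mathbb P(|M(U)|\ge a)\le2e^{-a^2/(16\Lambda)}\qquad(a\le\Lambda).\tag{B1}$$

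If $U$ and $U'$ meet no common cluster, then $M(U\cup U')-M(U)-M(U')$ is four times the eligible contact time between their clusters.

Suppose $\mathcal C\ge a$. Exchange each long cluster with probability $1/2$, and independently assign each to one of two groups. Any contact then becomes an eligible contact between the groups with probability $1/4$. So, after some exchange, $|M(U)|\ge a/3$ for some $U$.

Both the exchange and $U$ are specified by subsets of $\mathbb T\times\{\pm T\}$. Each exchange is an involution, and by (4) it changes the density by a factor of at most $e^{C_hN^2}$. From (B1),

$$\mathbb P(\mathcal C\ge a)\le\exp\Big(C_hN^2-\frac{a^2}{144\Lambda}\Big),\qquad\text{so}\qquad\mathbb E\,\mathcal C\le C_hN^2\sqrt T .$$

There is therefore a grid time $t=t_N\in(-T,T)$ for which the contact time $\mathcal C_t$ within $[t-1,t+1]$ satisfies

$$\mathbb E\,\mathcal C_t\le C_hN^2/\sqrt T.\tag{B2}$$

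**Step 2: nearby long clusters can be brought into contact.** Join $v$ to $w$ by a shortest path $v_0,\dots,v_k$, with $k\le\delta N$. Below, $C_h$ does not depend on $\delta$.

Let $\zeta_i$ be the largest of $1,\frac12,\frac14,\dots$ such that neither copy flips on

$$J_i=\{v_i\}\times[t-\zeta_i,t+\zeta_i].$$

Use (5) on the path with $e^{\lambda(t')}=|t'-t|^{-1/2}$ for $|t'-t|\le1$. This gives $\mathbb E\prod_i\zeta_i^{-1/2}\le C^{k+1}$. Hence $\prod_i\zeta_i\ge e^{-C\delta N}$, except with probability $e^{-\delta N}$. At most $e^{C'\delta N}$ sequences $(\zeta_i)$ satisfy this bound.

On $R_{vw}(t)$ there are indices $a<b$ such that $(v_a,t)$ and $(v_b,t)$ lie in different long clusters, while no intermediate site lies in a long cluster at time $t$. We can fix $a$, $b$ and a sequence $(\zeta_i)$ as above so that this event has probability at least

$$e^{-C\delta N}\big(\mathbb P(R_{vw}(t))-e^{-\delta N}\big).$$

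On this event, no segment $J_i$ with $a<i<b$ meets a long cluster. Condition on the spins outside these segments and on the bridges not touching them. For any such data compatible with the event, require the following of the remaining variables:

- On the middle half of each segment, $(S,S')$ equals its value at $(v_a,t)$.
- For each $a<i<b$, one bridge joins $v_{i-1}$ to $v_i$ within time $\frac12\min(\zeta_{i-1},\zeta_i)$ of $t$.
- No other bridge touches these segments.

The first requirement can be met with at most one flip per copy in each outer quarter of a segment. By (3), it has conditional probability at least $e^{-Ck}\prod_i(h\zeta_i/2)^4$. Given the first, the other two have probability at least $e^{-Ck}\prod_i\zeta_i^2$. Together they have probability at least $e^{-C_h\delta N}$.

In any such configuration the two long clusters are intact and still distinct, because the changes affect only the segments and clusters that were not long. The first cluster now reaches $v_{b-1}$. It is in contact with the second for a time of at least $\min(\zeta_{b-1},\zeta_b)\ge e^{-C\delta N}$. Therefore

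$$\mathbb P(R_{vw}(t))\le e^{-\delta N}+e^{C_h\delta N}\,\mathbb E\,\mathcal C_t .$$

Since $T=\tau\lfloor e^{c_1N}\rfloor$, choosing $C_h\delta<c_1/4$ and using (B2) proves the theorem. Q.E.D.
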